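# On Write-Optimized Top-$k$ String Retrieval

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a collection of string documents of total length $n$, kept on a disk with block size $B$. A top-$k$ query gives a pattern of length $p$ and asks for the $k$ documents in which it scores highest. Shah, Sheng, Thankachan and Vitter answered such queries in optimal $O(p/B+\log_B n+k/B)$ I/Os with $O(n\log^* n)$ words, for a collection that never changes. Even for plain pattern matching, the standard dynamic index with optimal queries, the String B-tree, spends $O(\log_B n)$ I/Os on every symbol of an inserted or deleted document.

We show that both kinds of query can keep their optimal cost while each symbol is updated in a small fraction of an I/O. Fix $\varepsilon>0$, and suppose that $B$ is at least a suitable power of $\log n$ and the cache is tall. We give a deterministic top-$k$ index with the space and worst-case query bounds above. It inserts a document of length $m$ in $O(m/B^{1-\varepsilon})$ amortized I/Os, and deletes one at the same cost plus a B-tree lookup. This is within a factor $B^{\varepsilon}$ of the cost of reading the document. The same construction gives a linear-space index that reports all $occ$ occurrences of a pattern in $O(p/B+\log_B n+occ/B)$ I/Os, and improves the per-symbol update cost of the String B-tree by a factor of at least $B^{1-\varepsilon}$.

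## 1 Introduction

Inverted indexes return ranked answers with few disk accesses, and they absorb new text in bulk, at far less than one disk access per word. They do so for a fixed vocabulary. When a query may be any substring, as in genomic data, source code or text without word boundaries, one needs an index over all suffixes. It is natural to ask whether such an index can have both advantages.

For queries the answer is known. Muthukrishnan [14] showed how to list the documents containing a pattern without visiting all its occurrences. Hon, Shah and Vitter [10] gave a linear-space framework for ranking them, and Navarro and Nekrich [15] obtained optimal query time in RAM. Shah, Sheng, Thankachan and Vitter [17] then brought the problem to external memory. Their index takes $O(nh)$ words and answers unsorted top-$k$ queries in $O(p/B+\log_B n+\log^{(h)}n+k/B)$ I/Os, where $\log^{(h)}$ is the logarithm iterated $h$ times.

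That index is static. Yet the applications that motivate it, such as email and desktop search, receive and discard documents all the time. To our knowledge, no dynamic top-$k$ string index with optimal query I/Os was known. For reporting occurrences, the String B-tree of Ferragina and Grossi [9] is dynamic, but it inserts suffixes one at a time. A document that can be read in $m/B$ I/Os then takes $O(m\log_B n)$ I/Os to index. We close this gap up to a factor $B^\varepsilon$ for both problems.

### 1.1 Related Work, Sources of Difficulty and Our Results

**Problem 1 (Dynamic top-$k$ document retrieval).** Let $score(P,d)$ depend only on the document $d$ and on the set of positions at which $P$ occurs in $d$. Maintain a collection under insertions and deletions of documents. Given $P$ and $k$, report in any order $k$ highest-scoring documents containing $P$, or all such documents if there are fewer.

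In RAM, Navarro and Nekrich [15] solve the sorted version in linear space. Over an alphabet of size $\sigma$, their queries take $O(p(\log\log n)^2/\log_\sigma n+\log n+k\log\log k)$ time, and updates take $O(\log^{1+\varepsilon}n)$ time per symbol. Munro, Nekrich and Vitter [13] dynamize compressed indexes using subcollections of growing sizes, and Zhou et al. [20] treat top-1 retrieval under additions. None of these bounds gains from block transfers. The journal version [18] of [17] remains static. It adds sorted reporting, and a linear-space index with additive term $\log^*(n/B)$.

Updates in $o(1)$ I/Os are well understood for keys that fit in a word. Brodal and Fagerberg [5] give upper bounds and comparison-based lower bounds. One standard construction keeps static levels of geometrically growing sizes [3, 16] and connects them by fractional cascading [6, 2]. For top-$k$ queries on weighted points of a line, Tao [19] obtained logarithmic updates. Brodal [4] obtained sublogarithmic updates with amortized queries.

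Two obstacles separate these results from Problem 1. First, a suffix is a pointer to a long string, so comparing two suffixes costs a random access, and matching $P$ separately in each level multiplies the term $p/B$. Second, a deferred deletion leaves a document in the index, and arbitrarily many such documents may outrank the true answers. Even if every level could skip them in $O(\log_B n)$ I/Os, a query would cost $O(\log_B^2 n)$.

We overcome the first obstacle by ranking every $B$-th suffix of a level among the suffixes of each older level. For the second, all levels share one recursive partition of the set of patterns. Where a level makes many changes, it stores corrected answers. Elsewhere its changes fit in $O(1)$ blocks and are applied by the query.

Our results assume $M\ge B\log^5 n$ words of memory, and hold for every fixed $\varepsilon\in(0,1)$.

1. Problem 1 has a deterministic solution with $O(nh)$ words and worst-case query cost $O(p/B+\log_B n+\log^{(h)}n+k/B)$, for every $1\le h\le\log^* n$. This is the static trade-off of [17].
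2. Reporting all occurrences has a deterministic solution with $O(n)$ words and worst-case query cost $O(p/B+\log_B n+occ/B)$.

In both, updating a document of length $m$ costs $O(mB^{\varepsilon-1}\log^c n)$ amortized I/Os for an absolute constant $c$, plus $O(\log_B n)$ to locate a deleted document. If $B\ge\log^{2c/\varepsilon}n$, applying the results with $\varepsilon/2$ gives $O(m/B^{1-\varepsilon})$, and the memory assumption follows from $M\ge B^2$. We have not optimized $c$. The String B-tree has the better update bound when $B$ is small, and its bound is worst-case.

## 2 Preliminary: Top-$k$ Framework

A block holds $B\ge2$ words of $\Theta(\log n)$ bits. A symbol, score or document number takes $O(1)$ words, and documents are numbered in order of insertion. We assume that $n$ exceeds both $B$ and a large constant, since otherwise everything fits in memory. For an update, $n$ is the larger of the lengths before and after it. The notation $\tilde O$ hides a factor $\log^{O(1)}n$ with an absolute exponent.

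Selection among $N$ items takes $O(1+N/B)$ I/Os, and sorting takes $O(1+(N/B)\log N)$. The suffix tree of a text, and hence its suffix and LCP arrays, can be built within the sorting bound [7].

Each document ends with its own terminator, which occurs in no pattern. We encode symbols by bit strings of equal length and regard all strings as binary. The quantities $p,m,n$ count symbols, whereas $|s|$ counts bits. A string *extends* each of its prefixes, including itself.

We use the links of Hon et al. [10], described so that the links of a document do not depend on the rest of the collection.

**Definition 1 (Link).** A link $(x,a,b)$ is the set of prefixes of a suffix $x$ whose lengths lie in $[a,b]$. Its two *endpoints* are its shortest string, the *top*, and its longest string, the *bottom*.

Consider an edge of the suffix tree of $d$, leading from the string $u$ to the string $v$. It gives the link $(x,|u|+1,|v|)$, where $x$ is any suffix of $d$ extending $v$. All patterns ending on this edge have the same occurrences in $d$. Their common score is the *weight* of the link; if there is no such pattern, the weight is arbitrary. Ties are broken by document number and edge number, so a weight identifies its link. The following is immediate.

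**Lemma 1** ([10]). *A document $d$ of length $m$ has at most $2m$ links. If $P$ occurs in $d$, exactly one of them contains $P$, and its weight is $score(P,d)$. Otherwise none contains $P$.*

A query therefore asks for the $k$ heaviest links containing $P$. As in [15], the cost of evaluating the score function on a new document's suffix tree is accounted separately. For term frequency and fixed document ranks it is within the sorting bound, and so within our update bound.

Call a set of links *accessible* if, for every $k$, its $k$ heaviest members can be output in any order in $O(1+k/B)$ I/Os. Throughout, a set with fewer members than requested is output entirely. A sorted array is accessible.

**Lemma 2.** *The $k$ heaviest links in the union of $r$ disjoint accessible sets can be found in $O(1+r+k/B)$ I/Os, using $O(r)$ additional words of memory.*

*Proof.* Request $B$ links from each set. Among the sets not yet exhausted, choose the one whose lightest retrieved weight $\theta$ is largest. Mark its retrieved links and double its request. Repeat until at least $k$ links are marked or all sets are exhausted.

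The chosen values $\theta$ never increase. So every marked link is heavier than every unretrieved link, and the answer lies among the retrieved links. At most $2k+B$ links are marked, so the final requests sum to $O(k+rB)$. The requests to each set grow geometrically. One selection finishes the query. ∎

## 3 Dynamic External Memory Structures

This section proves the main result.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$ and let $M\ge B\log^5 n$. For every $1\le h\le\log^* n$, Problem 1 has a deterministic solution using $O(nh)$ words that answers a query in*
$$O(p/B+\log_B n+\log^{(h)}n+k/B)$$
*I/Os in the worst case. Inserting a document of length $m$ costs $\tilde O(m/B^{1-\varepsilon})$ amortized I/Os. Deleting one costs an additional $O(\log_B n)$.*

**Corollary 1.** *With these update bounds, queries take $O(p/B+\log_B n+k/B)$ I/Os using $O(n\log^* n)$ words. Linear space suffices if $B\le n^{1/\log^{(h)}n}$ for some constant $h$.*

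Section 3.1 divides the updates into static levels, and Section 3.2 searches for a pattern in all of them at once. Sections 3.3 and 3.4 develop static structures for links. Section 3.5 combines the levels and deals with deletions. Sections 3.6 and 3.7 give the query algorithm and the costs.

### 3.1 Breaking Down Into Levels

Let $n_0$ be the length of the collection at the last global rebuilding. Put
$$L=\lceil\log n_0\rceil,\qquad f=\lceil B^\varepsilon\rceil L^9,\qquad n_i=n_0/f^i .$$
Let $J\ge1$ be least with $n_J\le B$. Then $J\le L$ and $J=O(\log_B n)$.

Level $0$ holds the collection as of the last global rebuilding. Later updates are divided into consecutive, possibly empty, time intervals that form levels $1,\dots,J$, from oldest to youngest. The *volume* of an update is the length of its document, and level $i$ has volume at most $n_i$. Hence $n=\Theta(n_0)$. Level $J$ is a buffer in memory, and the others are *disk levels*.

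Let $T_0$ be the concatenation of the documents of level $0$. For $i\ge1$, let $T_i$ concatenate the documents inserted in interval $i$ and not deleted in that interval. The set $\Delta_i$ of *records* of level $i$ consists of:

- a positive record for every link of a document of $T_i$;
- a *tombstone* for every link of a document of an older level that was deleted in interval $i$.

A tombstone is a copy of the positive record, counted with sign $-1$. Thus $|\Delta_i|\le2n_i$, and
$$S_i=\Delta_0+\dots+\Delta_i$$
is the set of links of the collection at the end of interval $i$.

A record on disk names its suffix $x$ by the level $j$ whose text contains it, called its *source*, and by the rank of $x$ among the suffixes of $T_j$. Suffixes end at their terminators. We write $range_j(s)$ for the interval of ranks of the suffixes of $T_j$ that extend $s$. Given $range_j(P)$, we can test without I/Os whether a link of source $j$ contains $P$.

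Each disk level keeps its records grouped by document, with a B-tree on document numbers. A document's number determines its level, so its tombstones are obtained in $O(\log_B n+m/B)$ I/Os.

An update is first added to level $J$. We then find the largest $i\ge1$ such that levels $i,\dots,J$ have total volume at most $n_i$.

- If $i=J$, nothing more is done.
- If $i<J$, we merge these intervals into a new level $i$, discarding documents both inserted and deleted in them. The younger levels are rebuilt as empty levels.
- If no such $i$ exists, we rebuild globally.

No older level changes during the lifetime of a level. A level may therefore store pointers into older levels and answers computed from them.

**Lemma 3.** *If every disk level $i$ can be built in $\tilde O(n_i/B)$ I/Os, given the older levels, then the update bounds of Theorem 1 hold.*

*Proof.* A merge into level $i$ costs $\tilde O(n_i/B)$, including the empty levels. By the choice of $i$, it moves volume exceeding $n_i/f$ out of younger levels. An update enters each level at most once. A global rebuilding follows updates of total volume $V>n_0/f$, and costs $\tilde O((n_0+V)/B)$. So a charge of $\tilde O(Jf/B)=\tilde O(B^{\varepsilon-1})$ per symbol pays for everything. ∎

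Since $\sum_{i\ge1}L^9n_i=O(n)$, each level $i\ge1$ may use $O(L^9n_i)$ words. Only level $0$ has to be compact.

### 3.2 Searching All Levels at Once

#### 3.2.1 Comparing suffixes across levels

Shifting a comparison to presorted sample positions is the idea behind difference covers [12]. Ranking the suffixes of one text in another from right to left is familiar from external index construction [8]. In our setting, all suffixes of the older text are sorted, so a sample of density $1/B$ in the younger text is enough.

**Lemma 4.** *The length of the longest common prefix (lcp) of any two suffixes of disk levels can be found in $O(1)$ I/Os. Level $i$ uses $O((i+1)n_i)$ words for this, built in $\tilde O(n_i/B)$ I/Os.*

*Proof.* It suffices to find the lcp in symbols and then read the two mismatching symbols. Each level stores its suffix array, the inverse array, and the LCP array with constant-time range minima. For the minima we use the standard sparse table over groups of $L$ entries, with one bit mask per entry for queries within a group. It has linear size and is built by $O(L)$ scans. This handles two suffixes of the same level.

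Sample the positions of $T_i$ that are multiples of $B$. For every $j<i$, store with each sample the position of its suffix in the sorted order of the suffixes of $T_j$, and its lcp with the two neighbours there. One range minimum then gives the lcp of a sample with any suffix of $T_j$.

To compare position $u$ of $T_i$ with position $v$ of $T_j$, read both texts up to the first sample $u'>u$. This takes $O(1)$ I/Os. If no mismatch appears, neither suffix has ended, because their terminators differ. The answer is then $u'-u$ plus the lcp of $u'$ and $v+u'-u$.

This procedure uses only samples to the right of $u$. We can therefore compute the stored values from right to left, by one binary search per sample and older level. The cost is $O(JLn_i/B)$. ∎

A *stored string* is a prefix of a suffix of a disk level, possibly followed by one more bit. It takes $O(1)$ words to describe. A *key* is a stored string followed by $\bot$ or $\top$, where $\bot<0<1<\top$. A suffix $x$ is identified with the key $x\bot$. Note that $t$ extends $s$ exactly when $s\bot\le t\bot<s\top$.

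By Lemma 4, two keys can be compared in $O(1)$ I/Os. For a stored string $s$, binary search finds $range_j(s)$ in $O(L)$ I/Os.

#### 3.2.2 Cascading the pattern search

**Lemma 5.** *Let every disk level $i\ge1$ designate $O(L^3n_i/B)$ keys taken from $T_0,\dots,T_i$, and let level $0$ designate $O(n_0/B)$ keys from $T_0$. In $O(p/B+\log_B n)$ I/Os in total, we can find for every disk level $i$ both $range_i(P)$ and the predecessor of $P\bot$ among its designated keys. Level $0$ uses $O(n_0)$ words and level $i\ge1$ uses $O(L^3n_i)$. Level $i$ is built in $\tilde O(n_i/B)$ I/Os.*

*Proof.* A *probe* finds the lcp of $P$ with a key, and the mismatching letters. It suffices to do this for the suffix $x$ underlying the key. We remember the suffix $x^*$ with the longest match so far, of length $\ell$. If $\mathrm{lcp}(x,x^*)<\ell$, this value is the answer. Otherwise we scan $x$ and $P$ from position $\ell$ and replace $x^*$ by $x$. Since $\ell$ never decreases, any $t$ probes cost $O(t+p/B)$ I/Os.

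If $p\ge BL^2$, we use binary search in every level. Its $O(L^2)$ probes are within the bound.

Otherwise $P$ fits in memory, and we use the blind trie of [9]. For at most $B$ sorted keys, it takes $O(B)$ words and is determined by the lcps and mismatching letters of neighbouring keys. It finds the rank of a string held in memory with $O(1)$ I/Os and one probe. A $B$-ary tree of blind tries thus searches $t$ keys with $O(1+\log_B t)$ I/Os and probes.

Cut each suffix array into groups of $B$ entries and build a blind trie for each. The mismatching letters for a whole level are fetched by sorting the requests. The sorted catalog $Q_i$ consists of

- the first suffix of each group of level $i$;
- the designated keys of level $i$;
- every $2f$-th key of $Q_{i-1}$, if $i\ge1$.

Each catalog entry points to the last entry of each kind at or before it. By induction, $|Q_i|=O(L^3n_i/B)$, so we can sort $Q_i$ at $O(1)$ I/Os per comparison. We build a tree of blind tries on each run of $2f$ keys between copied keys. We build one more on all of $Q_{J-1}$, which has $O(L^3f)$ keys.

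We search for $P\bot$ and $P\top$, starting in $Q_{J-1}$. A position in $Q_i$ gives the designated predecessor, one group of the suffix array of $T_i$, and one run of $Q_{i-1}$. The number of I/Os and probes is $O(J(1+\log_B f))$. This is $O(\log_B n)$, because $J=O(1+\log_f n)$ and $B^\varepsilon\le f\le n^{O(1)}$. ∎

### 3.3 Regions and Crossing Lists

We partition the set of binary strings into pieces resembling the clusters of a top tree [1], and assign links to pieces as in a segment tree.

**Regions.** Let $E(s)$ be the set of strings extending $s$. There are three kinds of *region*, each with a *spine*.

- A singleton $\{\mu\}$ is its own spine.
- A set $E(\alpha)$ has an empty spine.
- A set $E(\alpha)\setminus E(\beta)$, where $\beta$ properly extends $\alpha$, has a *hole* $\beta$. Its spine consists of the proper prefixes of $\beta$ that extend $\alpha$.

An endpoint is *inside* a region if it belongs to the region and the region is not a singleton. A link is *local* to a region if it has an endpoint inside. It *crosses* the region if it meets the region but is not local to it.

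**Observation 1.** *A link that crosses a region meets it exactly in its spine.*

This is clear for a singleton. Otherwise the link meets the region and both endpoints lie outside. Then the top is a proper prefix of $\alpha$, the region has a hole $\beta$, and the bottom extends $\beta$, which gives the claim.

Whether an endpoint extends $s$ is decided by its length, its rank, and the range of $s$ in its source. So once the ranges of the strings defining a region are known, locality and crossing are tested without I/Os.

**Splits.** Let $R$ be a region other than a singleton, and let $\mu\in R$. If $R$ has a hole, we require $\mu$ to lie on its spine. *Splitting* $R$ at $\mu$ produces as children the nonempty sets among
$$E(\alpha)\setminus E(\mu),\qquad \{\mu\},\qquad R\cap E(\mu0),\qquad R\cap E(\mu1).$$
All are regions. We call the first the *upper* child and the last two the *lower* children.

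**Lemma 6.** *Given a multiset of $t\ge1$ endpoints inside $R$, all of the same source, a split with the following properties can be found in $\tilde O(1+t/B)$ I/Os. Each child either has at most $t/2$ of these endpoints inside or has no hole. If $R$ has no hole, each child has at most $t/2$ of them inside.*

*Proof.* The strings extended by more than $t/2$ of the endpoints form a chain that contains $\alpha$. Let $\gamma$ be the longest. It lies in $R$. Put $\mu=\gamma$ if $R$ has no hole, and otherwise let $\mu$ be the longest common prefix of $\gamma$ and $\beta$.

If $\mu=\gamma$, every child has at most $t/2$ endpoints inside. If not, the lower child containing $E(\gamma)$ has no hole, and the other children have fewer than $t/2$.

The range of $\gamma$ contains more than half of the endpoints' ranks, and so contains their median. Hence $\gamma$ is a prefix of the suffix of median rank. We find its length by binary search, with one range computation and one scan per step. ∎

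We call this split *balanced*. Two consecutive balanced splits for the same multiset at least halve the number of its endpoints inside. All strings defining the resulting regions are stored strings.

**Crossing lists.** A *hierarchy* is a tree of regions obtained by splits, whose root is the set of all strings. Every link is local to the root. For a set $X$ of links or records and a non-root node $z$, define the *crossing list*
$$X(z)=\{q\in X:\ q\text{ crosses }z\text{ and is local to the parent of }z\}.$$

**Observation 2.** *Let $z$ be a proper ancestor of $y$, and consider the lists $X(z')$ of the nodes on the path from $z$ to $y$, excluding $z$. They are disjoint. In each list, either all links cross $y$ or none does. The lists of the first kind together form the set of links that cross $y$ and are local to $z$.*

Indeed, such a link belongs to the list of the first node on the path to which it is not local. By Observation 1, a link of $X(z')$ crosses $y$ exactly when the spine of $z'$ meets $y$. Likewise, for $P\in z'$, either all links of $X(z')$ contain $P$ or none does. In both cases it suffices to test one link.

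The next lemma stores all crossing lists in linear space. Its conversion of $k$ into a threshold is the logarithmic sketch of [17].

**Lemma 7.** *Let $X$ consist of $N$ links of the same source, let $\lambda=\lceil\log(2+N/B)\rceil$, and let $g\ge B$. Apply balanced splits to all regions with more than $g$ endpoints inside. The resulting hierarchy has depth $O(\lambda)$ and $O(1+N/g)$ nodes.*

*If $g\ge B\lambda^2$, all lists $X(z)$ can be made accessible using $O(N+1)$ words, built in $\tilde O(1+N/B)$ I/Os. Each link is assigned $O(1)$ addresses. For $k\le g$, the output is sorted by weight. For $k>g$, each output link comes with one of its addresses, and the output is sorted by address.*

*Proof.* Endpoint counts halve every two steps, which gives the depth. A path has at most two nodes with count in $(2^tg,2^{t+1}g]$. These nodes thus form two antichains, each of size at most $2N/(2^tg)$. Summing over $t$ bounds the number of nodes.

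*Representing a list by ranges.* The *home* of a link is the deepest non-singleton node containing both endpoints. The whole link lies in its home. Let $y$ be the parent of $z$, split at $\mu$. A link local to $y$ falls into one of three cases.

1. Both endpoints are in $y$. The link can cross a child only if $y$ is its home.
2. Only the bottom is in $y$. If it extends $\mu$, the link crosses exactly $\{\mu\}$ and the upper child, if present. Otherwise it crosses no child.
3. Only the top is in $y$, so the bottom extends the hole. If the top is in $\{\mu\}$ or the upper child, the link crosses exactly $\{\mu\}$ and the lower child with the hole, if present. Otherwise it crosses no child.

Build an array in three parts. The first stores, consecutively for each $z$, the links of $X(z)$ in case 1. Each link occurs there at most four times. The second stores all links, sorted by the depth of the home and then by the left-to-right position of the leaf containing the bottom. The third does the same for the top.

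In cases 2 and 3, membership in $X(z)$ depends only on which child of $y$ contains the endpoint. These cases arise exactly when the home has smaller depth than $y$. So $X(z)$ is represented, without repetition, by $O(\lambda)$ ranges of the array. Node $z$ stores these ranges. It also stores the $g$ heaviest links of $X(z)$ in order, and the weights of rank $2g,4g,8g,\dots$ in $X(z)$. This takes $O(g)$ words per node.

*Reporting.* Store the array in a blocked priority search tree [11]. Its root holds the $B$ heaviest entries, and the remaining entries are divided evenly by position between two subtrees. The nodes are laid out in preorder, which defines the addresses.

For $k\le g$ we read the stored prefix. For $k>g$, the stored weights give a threshold, possibly $-\infty$, that admits the top $k$ links and at most $2k$ links. Traverse the search tree in preorder. Enter a node only if its interval of positions meets one of the ranges and all entries of its parent reach the threshold.

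There are $O(\lambda^2)$ nodes whose interval meets a range without being contained in it. Every other visited non-root node is a child of one of these, or of a node with $B$ reported entries. The cost is $O(\lambda^2+k/B)=O(k/B)$. We select the $k$-th weight and filter the output, preserving address order.

Both trees are built one depth at a time. Each depth needs $\tilde O(1)$ scans and sorts of $O(N)$ items, and $\tilde O(1)$ further I/Os per node. ∎

### 3.4 Special Structures for Few Links

Fix $H=\Theta(L^3)$, with a constant large enough for the depth bound in Section 3.5. Put
$$K=HB,\qquad G=LK=\Theta(BL^4).$$
Thus $O(G)$ words fit in memory. The next lemma follows the bootstrapping scheme of [17]. It is the only place where $h$ enters.

**Lemma 8.** *A set $X$ of $N\le G$ links of source $0$ can be stored in $O(h(N+1))$ words, built in $\tilde O(1)$ I/Os. Given $|P|$ and $range_0(P)$, the $k$ heaviest links containing $P$ are then found in $O(\log_B n+\log^{(h)}n+k/B)$ I/Os.*

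*Proof.* If the range of $P$ is empty, so is the answer. Otherwise let $l$ be its first rank. A string $s$ with empty range is not a prefix of $P$. A string $s$ with range $[l_s,r_s]$ is a prefix of $P$ exactly when
$$(l_s,|s|)\le(l,|P|)\le(r_s,\infty)$$
lexicographically. So a region corresponds to at most two intervals of such pairs, which we store with it.

The *basic structure* is that of Lemma 7 with $g=B\lambda^2$, together with the local links of every leaf. A query walks down to the leaf containing $P$. Every link containing $P$ is local to this leaf or lies in one crossing list on the path. By Lemma 2, the cost is $O(\lambda^2+k/B)$.

Now put
$$g_1=G,\qquad \lambda_t=\lceil\log(2+g_t/B)\rceil,\qquad g_{t+1}=B\lambda_t^2 .$$
Structure $1$ is the basic structure of $X$. For $2\le t\le h$, structure $t$ uses the hierarchy with threshold $g_t$. Each leaf stores the $g_t$ heaviest links crossing it, in order, and a basic structure for its at most $g_t$ local links. A B-tree on the intervals locates the leaf containing $P$. Each structure takes $O(N+1)$ words. Since $G/B=\tilde O(1)$, we can afford to scan and sort $X$ for every leaf.

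A query uses the largest $t\le h$ with $k\le g_t$, or $t=1$ if there is none. It costs $O(\log_B n+\lambda_t^2+k/B)$. If $t<h$, then $k>g_{t+1}=B\lambda_t^2$, and the middle term is absorbed.

For $t=h$, note that $\lambda_1=O(\log\log n)$ and $\lambda_{t+1}\le3+2\log\lambda_t$. With iterated logarithms truncated below at $1$, induction gives $\lambda_h=O(\log^{(h+1)}n)$ uniformly in $h$. Hence $\lambda_h^2=O(\log^{(h)}n)$. ∎

### 3.5 One Hierarchy for All Levels

A region is *heavy* for a disk level $i\ge1$ if more than $B$ endpoints of records of $\Delta_i$ are inside it. Tombstones count like positive records here. For level $0$ the threshold is $G$. A region that is not heavy is *light*.

The common hierarchy splits every region that is heavy for some level. Let $j$ be the oldest such level, and let $s$ be the oldest source among the records of $\Delta_j$ local to the region. We use the balanced split for the endpoints, inside the region, of the records of $\Delta_j$ with source $s$.

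Along a downward path, the pair $(j,s)$ never decreases lexicographically. By Lemma 6, each pair lasts for $O(L)$ steps. The depth is therefore $O(J^2L)$, which is at most $H$. A younger level can only split leaves of the hierarchy formed by older levels, so it never disturbs their data.

The *nodes of level $i$* are the root and the children of the regions heavy for $i$. The light ones are the *cells* of level $i$, and they partition the set of all strings. Level $i$ stores the following.

**(a) Nodes.** Each node has its depth and pointers to its parent and children. For every split point $\mu$, we designate the keys $s\bot$ and $s\top$ for $s\in\{\mu,\mu0,\mu1\}$. The predecessor of $P\bot$ among them determines the cell containing $P$, and stores a pointer to it.

**(b) Corrected lists.** If $i\ge1$, each non-root node $z$ stores $\Delta_i(z)$. It also stores, in order of weight, the
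$$\pi_i(z)=G+L^2|\Delta_i(z)|$$
heaviest links of $S_i(z)$. Level $0$ instead uses Lemma 7 with $g=G$. Records of source $0$, including tombstones, carry their addresses in that structure.

**(c) Heads.** For each cell $y$ and each proper ancestor $z$ of $y$, the *head* of $(y,z)$ holds, in order, the $K$ heaviest links of $S_i$ that cross $y$ and are local to $z$. The heads of $y$ are indexed by the depth of $z$.

**(d) Local records.** For each cell $y$ and each $j\le i$ for which $y$ is light, we store the records of $\Delta_j$ local to $y$. There are at most $B$ of them if $j\ge1$, and at most $G$ if $j=0$. For $j=0$ we also store the structure of Lemma 8 on them.

The length $\pi_i(z)$ ensures that a request either is answered by the stored prefix, or is so large that the changes made by level $i$ are negligible.

**Lemma 9.** *For every non-root node $z$ of level $i$, the set $S_i(z)$ is accessible.*

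*Proof.* For $i=0$ this is Lemma 7, and for $k\le G$ we read the stored prefix. So let $i\ge1$ and $k\ge G$.

Read the path from the root to $z$, and follow it in each older level until reaching $z$ or a cell. Compute the ranges, in all sources, of the strings defining $z$ and its parent. This costs $O(JH)=O(k/B)$.

If $z$ is not a node of level $j$, the walk in that level ends at a cell containing the parent of $z$. We can then extract $\Delta_j(z)$ from the cell's local records. In this case $|\Delta_j(z)|\le B$ for $j\ge1$, and $|\Delta_0(z)|\le G$.

Put $k_i=k$, and perform the following step for $j=i,i-1,\dots,1$.

- If $z$ is a node of level $j$ and $k_j\le\pi_j(z)$, read the first $k_j$ links of its stored prefix and stop.
- Otherwise *collect* all of $\Delta_j(z)$ and put $k_{j-1}=k_j+|\Delta_j(z)|$.

If we reach level $0$, we obtain the $k_0$ heaviest links of $S_0(z)$ by Lemma 7 or from the local records. In every case we end, at some level $j$, with a list $A$ of the $k_j$ heaviest links of $S_j(z)$.

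A tombstone has the same endpoints as its link. So $S_i(z)$ is the signed sum of $S_j(z)$ and the collected records. At most $k_j-k$ tombstones were collected. Hence the top $k$ links of $S_i(z)$ are the top $k$ that remain of $A$ and the collected positive records, after links with a collected tombstone are removed.

Every collected set satisfies $|\Delta_j(z)|\le k_j/L^2$. If $z$ is a node of level $j$, this follows from $k_j>\pi_j(z)$. Otherwise it follows from $B\le G/L^2$. Therefore
$$k_j\le(1+L^{-2})^Jk\le2k$$
throughout, and at most $2k/L$ records are collected. They can be sorted in $O(k/B)$ I/Os.

We cancel among the collected records by sorting them by weight. The list $A$ is sorted by weight, or is sorted by address, or fits in memory. We put the tombstones in the corresponding order, with one copy per address in the second case, and remove the deleted links from $A$ by a simultaneous scan. A selection completes the request in $O(k/B)$ I/Os. ∎

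### 3.6 Answering a Query

Lemma 5 gives, for every disk level $i$, the interval $range_i(P)$ and the cell $y_i$ containing $P$. These cells lie on one path of the common hierarchy.

Let $z_J$ be the root. For $i=J-1,\dots,0$, let $z_i$ be the deeper of $y_i$ and $z_{i+1}$. Then
$$z_0\subseteq z_1\subseteq\dots\subseteq z_J .$$
For $i<J$, the region $z_i$ is light for level $i$, since it is contained in $y_i$. It also equals $y_{i'}$ for some $i'\ge i$. So part (d) of level $i'$ provides the records of $\Delta_i$ local to $z_i$.

Write $X[z]$ for the members of $X$ that contain $P$ and are local to $z$. Put
$$C_i=S_i[z_{i+1}]\setminus S_i[z_i].$$
With $S_{-1}=\emptyset$, we have $S_i[z_{i+1}]=C_i+\Delta_i[z_i]+S_{i-1}[z_i]$. Summing over $i$ gives
$$S_{J-1}[z_J]=\sum_{i<J}C_i+\sum_{i<J}\Delta_i[z_i].\tag{1}$$
The left side is the set of all links of $S_{J-1}$ containing $P$.

No link occurs positively twice on the right. The sets $C_i$ are disjoint, and a link is positive in only one $\Delta_j$. If it belongs to $C_i$, then $j\le i$, so it is not local to $z_j\subseteq z_i$.

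The right side of (1) contains at most $(J-1)B$ tombstones, and the buffer contains at most $2B$ more. Put $k'=k+(J+1)B$. We retrieve three groups of records.

1. All of $\Delta_i[z_i]$ for $1\le i<J$. This costs $O(J)$ I/Os.
2. The top $k'$ links of $\Delta_0[z_0]$, by one use of Lemma 8.
3. The top $k'$ links of $\bigcup_iC_i$.

For the third group, note that $C_i$ is empty unless $y_i$ is deeper than $z_{i+1}$. In that case $z_i=y_i$. By Observation 1, $C_i$ is then either empty or the whole set of links of $S_i$ that cross $y_i$ and are local to $z_{i+1}$.

If $k'\le K$, we test one link of each head $(y_i,z_{i+1})$, and apply Lemma 2 to the heads whose links contain $P$. This costs $O(J+k'/B)$.

If $k'>K$, we walk from each such $y_i$ up to $z_{i+1}$, visiting $O(H)$ nodes in total. By Observation 2, $C_i$ is the union of those lists $S_i(z)$ below $z_{i+1}$ on this walk whose links contain $P$. These lists are accessible by Lemma 9. Lemma 2 then costs $O(H+k'/B)=O(k'/B)$.

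We hold the tombstones of the first group and of the buffer in memory, and discard the retrieved links that match them. By (1), every survivor belongs to a current document. At most $k'-k$ links are discarded, so the survivors include the $k$ heaviest undeleted links of $S_{J-1}$ containing $P$. We add the links of buffered documents that contain $P$, found in memory, and select the top $k$.

Since $k'/B=O(k/B+\log_B n)$, the total cost is $O(p/B+\log_B n+\log^{(h)}n+k/B)$.

### 3.7 Space and Construction

**Space.** Level $0$ has $O(1+n/G)$ nodes and depth $O(L)$, by Lemma 7. The heads of a non-root cell take $O(LK)=O(G)$ words. Each link is local to at most two cells, so part (d) takes $O(nh)$ words. Level $0$ therefore takes $O(nh)$ words in all.

Consider a disk level $i\ge1$, and recall that $n_i>B$. At each depth, $O(n_i/B)$ regions are heavy for it. So it has $O(Hn_i/B)$ nodes and designated keys, as Lemma 5 requires.

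A record is local to at most two regions per depth, which gives $\sum_z|\Delta_i(z)|=O(Hn_i)$. Apart from the terms proportional to $|\Delta_i(z)|$, a node stores
$$O(G+HK+JB+hG)=O(BL^6)$$
words. The level thus takes $O(L^9n_i)$ words, and these bounds sum to $O(n)$.

**Construction.** We form $T_i$ and $\Delta_i$ by sorting, build the structures of Lemma 4, and assign ranks to the records by sorting against the inverse suffix array. The remaining parts are built in order.

For (a), we proceed one depth at a time, carrying the records of $\Delta_i$ local to each node. A heavy node is looked up in the older levels in $O(JH)$ I/Os. If it is heavy in one of them, we copy its split. Otherwise we use Lemma 6. We then compute the ranges of the defining strings in all sources, and distribute the records by a scan. This also produces the sets $\Delta_i(z)$. The cell of each designated key is found by one walk from the root.

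For (b), level $0$ uses Lemma 7. For $i\ge1$, we run the procedure of Lemma 9 with $k=\pi_i(z)$, always collecting $\Delta_i(z)$ in the first step. Its analysis still applies, since $k\ge G$ and $|\Delta_i(z)|\le k/L^2$. We then sort the output. The cost is $\tilde O(\sum_z\pi_i(z)/B)=\tilde O(n_i/B)$.

For (c), Observation 2 expresses each head as the top $K$ links of at most $H$ lists. The top $K\le G$ links of each list were stored in (b). This takes $\tilde O(1)$ I/Os per cell.

For (d), a cell $y$ that is light for an older level $j$ lies within a cell of level $j$, whose local records we filter. The records of $\Delta_i$ local to $y$ were obtained in (a). Including Lemma 8, this takes $\tilde O(1)$ I/Os per cell.

Finally we build the structures of Lemma 5. Altogether level $i$ takes $\tilde O(n_i/B)$ I/Os, and Lemma 3 gives the update bounds. All steps are deterministic. Theorem 1 is proved, and Corollary 1 follows by taking $h=\log^*n$ or $h$ constant. ∎

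## 4 Structures for Reporting All Occurrences

For pattern matching, the structure of Lemma 8 can be replaced by a sorted array, and the dependence on $h$ disappears.

**Theorem 2.** *Fix $\varepsilon\in(0,1)$ and let $M\ge B\log^5n$. There is a deterministic index of $O(n)$ words that reports all $occ$ occurrences of a pattern in $O(p/B+\log_B n+occ/B)$ I/Os in the worst case. It has the update bounds of Theorem 1.*

*Proof.* Give each suffix $x$ the single link $(x,1,|x|)$, labelled with its document and position. The links containing $P$ are then its occurrences, and a document of length $m$ has $m$ links.

Let the weight of a link be the pair consisting of its source and its rank. This weight changes only when the source is rebuilt. Every structure mentioning the link is rebuilt at the same time, so Section 3 applies.

Among links of source $0$, those containing $P$ are exactly those with rank in $range_0(P)$, and their weights increase with rank. So an array sorted by rank, with a B-tree on it, answers the query of Lemma 8 in $O(\log_B n+k/B)$ I/Os and linear space. The whole index now takes $O(n)$ words. After the pattern search, a top-$k$ query takes $O(\log_B n+k/B)$ I/Os.

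We search for the pattern once, and then ask top-$k$ queries with $k=2^tB\lceil\log_B n\rceil$ for $t=0,1,\dots$, until fewer than $k$ links are returned. The costs grow geometrically and sum to $O(\log_B n+occ/B)$. ∎

## 5 Conclusions

A disk-based substring index can support optimal ranked queries, insertions and deletions while spending far less than one I/O per updated symbol. Several questions remain. Our update bounds are amortized, and their logarithmic factors make them useful only for sufficiently large blocks. It would be valuable to obtain worst-case updates, or $O(B^{\varepsilon-1}\log_B n)$ I/Os per symbol for every $B$. We also inherit the trade-off in $h$ from [17] and do not remove it. It arises only in Lemma 8, a static problem on $O(B\log^4 n)$ links. Finally, our structures depend on knowing $B$, and we do not know what is possible cache-obliviously.

## References

[1] S. Alstrup, J. Holm, K. de Lichtenberg, M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Trans. Algorithms*, 2005.

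[2] M. A. Bender, M. Farach-Colton, J. T. Fineman, Y. R. Fogel, B. C. Kuszmaul, J. Nelson. Cache-oblivious streaming B-trees. *SPAA*, 2007.

[3] J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.

[4] G. S. Brodal. External memory three-sided range reporting and top-$k$ queries with sublogarithmic updates. *STACS*, 2016. arXiv:1509.08240.

[5] G. S. Brodal, R. Fagerberg. Lower bounds for external memory dictionaries. *SODA*, 2003.

[6] B. Chazelle, L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica*, 1986.

[7] M. Farach-Colton, P. Ferragina, S. Muthukrishnan. On the sorting-complexity of suffix tree construction. *J. ACM*, 2000.

[8] P. Ferragina, T. Gagie, G. Manzini. Lightweight data indexing and compression in external memory. *Algorithmica*, 2012.

[9] P. Ferragina, R. Grossi. The String B-tree: A new data structure for string search in external memory and its applications. *J. ACM*, 1999.

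[10] W.-K. Hon, R. Shah, J. S. Vitter. Space-efficient framework for top-$k$ string retrieval problems. *FOCS*, 2009.

[11] C. Icking, R. Klein, T. Ottmann. Priority search trees in secondary memory. *WG*, 1987.

[12] J. Kärkkäinen, P. Sanders, S. Burkhardt. Linear work suffix array construction. *J. ACM*, 2006.

[13] J. I. Munro, Y. Nekrich, J. S. Vitter. Dynamic data structures for document collections and graphs. *PODS*, 2015. arXiv:1503.05977.

[14] S. Muthukrishnan. Efficient algorithms for document retrieval problems. *SODA*, 2002.

[15] G. Navarro, Y. Nekrich. Time-optimal top-$k$ document retrieval. *SIAM J. Comput.* 46(1):80–113, 2017.

[16] P. O'Neil, E. Cheng, D. Gawlick, E. O'Neil. The log-structured merge-tree (LSM-tree). *Acta Informatica*, 1996.

[17] R. Shah, C. Sheng, S. V. Thankachan, J. S. Vitter. On optimal top-$k$ string retrieval. arXiv:1207.2632, 2012. See also: Top-$k$ document retrieval in external memory, *ESA*, 2013.

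[18] R. Shah, C. Sheng, S. V. Thankachan, J. S. Vitter. Ranked document retrieval in external memory. *ACM Trans. Algorithms*, 2023.

[19] Y. Tao. A dynamic I/O-efficient structure for one-dimensional top-$k$ range reporting. *PODS*, 2014. arXiv:1208.4516.

[20] J. Zhou, B. Bals, S. Chakraborty, G. Loukides, S. P. Pissis, K. Sadakane. Nearly-optimal dynamic subtree mode. arXiv:2611.37616, 2026.
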